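\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cdl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dem}{\mathbb{D}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\h}{h^\vee}
\newcommand{\slr}{\mathrm{SL}_n}

\begin{document}

\title{Semiorthogonal decomposition of moduli of bundles via Demazure functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

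\begin{abstract}
We give a short proof of Kai Xu's theorem that products of symmetric powers of a curve form semiorthogonal components of the moduli of semistable $G$-bundles. Borel--Weil--Bott theory for loop groups and the highest weight theory of current algebras are replaced by a single induction, which uses Bott's theorem for $G/B$ and the cohomology of $\mathbb{P}^1$. For the stack of all $G$-bundles, we show that the decomposition is complete for complexes of finite Tor-amplitude, but not for arbitrary coherent sheaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g>1$ over an algebraically closed field $\Bbbk$ of characteristic $0$, and let $L$ be a line bundle of degree prime to $n$. The moduli space $Bun_n^{L,ss}$ of semistable bundles of rank $n$ and determinant $L$ is a smooth Fano variety. Its Picard group is generated by an ample line bundle $\theta$. For $n=2$ its derived category decomposes into symmetric powers of $X$: the components were found by Tevelev--Torres \cite{TT} and Xu--Yau \cite{XY}, and Tevelev \cite{Tev} showed that they generate. In higher rank, Lee and Moon \cite{LM} embedded $\D(\sym^mX)$ for $2m<n$.

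Our aim is a simple proof of the following theorem of Xu \cite[Theorem 1]{Xu} and of its versions for principal bundles. For $\lambda=(\lambda_i)$ we write $\sym^\lambda X=\prod_i\sym^{\lambda_i}X$.

\begin{theorem}\label{fano}
If $g>1$ and $(n,\deg L)=1$, there is a semiorthogonal decomposition
\[
\D(Bun_n^{L,ss})=\langle\theta^{j}\otimes\D(\sym^\lambda X),\cdots\rangle .
\]
Here $j\in\{0,1\}$, and $\lambda\in\mathbb{N}^{n-1}$ runs over the solutions of
\[
\sum_{i\le l}(\lambda_i-g+1)\,i(n-l)+\sum_{i>l}(\lambda_i-g+1)\,l(n-i)\le0\qquad(0<l<n),
\]
with strict inequalities when $j=1$. The dots denote the semiorthogonal complement.
\end{theorem}

More generally, let $G$ be simple and simply connected, with center $Z$, dual Coxeter number $\h$ and half-sum of positive roots $\rho$. We identify $(\lambda_i)$ with the dominant weight $\sum\lambda_i\omega_i$. We write $\mu\le\lambda$ if $\lambda-\mu$ is a combination of simple roots with nonnegative \emph{rational} coefficients, and $\mu\ll\lambda$ if all the coefficients are positive. For $\xi\in H^2(X,Z)$, let $\bun_G^\xi$ be the stack of $\xi$-twisted $G$-bundles, and $\cdl$ the positive generator of its Picard group.

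\begin{theorem}\label{ss}
If $g>1$, the semistable locus has a semiorthogonal decomposition
\[
\D(\bun_G^{\xi,ss})=\langle\cdl^{k}\otimes\D(\sym^\lambda X),\cdots\rangle ,
\]
where $0\le k<2\h$ and $\lambda\le(g-1)\rho$, with $\lambda\ll(g-1)\rho$ if $k\ge\h$. The blocks are ordered first by $k$ and then by $\lambda$.

The center acts on each block through a character. The blocks on which it acts trivially give a decomposition of the same form for the $Z$-invariant part of $\D(\bun_G^{\xi,ss})$.
\end{theorem}

The first assertion is \cite[Theorem 4]{Xu}. The $Z$-invariant part is the categorical resolution of the coarse moduli space used there, so the second assertion gives \cite[Theorems 2 and 3]{Xu}.\footnote{We read the index set of \cite[Theorem 3]{Xu} as the one coming from \cite[Theorem 4]{Xu}, to which it is reduced there. Thus the central character is trivial, and the inequalities are strict in the whole upper half of the range of twists.} The blocks are restricted from the stack of all bundles.

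\begin{theorem}\label{stack}
Let $g\ge0$. For every dominant weight $\lambda$ there is a fully faithful Fourier--Mukai functor $\Phi_\lambda:\D(\sym^\lambda X)\to\D(\bun_G^\xi)$, whose image $\ca_\lambda$ has central character $\lambda|_Z$. Moreover:
\begin{enumerate}
\item $\RHom(\cdl^k\otimes\ca_\lambda,\cdl^l\otimes\ca_\mu)=0$ unless $k<l$, or $k=l$ and $\lambda\le\mu$.
\item A complex of finite Tor-amplitude which is right (or left) orthogonal to all the blocks $\cdl^k\otimes\ca_\lambda$, $k\in\mathbb{Z}$, is zero.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 5]{Xu}, except that completeness is asserted there with no condition on the Tor-amplitude. That assertion needs correcting: in Remark \ref{counter} we construct a nonzero coherent sheaf which is right orthogonal to every block. Completeness is not used for Theorems \ref{fano} and \ref{ss}.

The proof in \cite{Xu} rests on two substantial theories. Teleman's Borel--Weil--Bott theorem \cite{Te1}, extended to twisted bundles, converts cohomology on $\bun_G^\xi$ into cohomology of the current group. The latter is controlled by BGG reciprocity for current algebras \cite{BBCKL,CI}, which depends on the structure of Weyl modules and on Macdonald polynomials. The kernels are then glued from global Weyl modules.

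Of all this we keep only the equality $\RG(\bun_G^\xi,\co)=\Bbbk$, which for Theorem \ref{fano} comes down to Kodaira vanishing. The stack of bundles with a flag at one point is a $\mathbb{P}^1$-bundle in $\mathrm{rk}\,G+1$ ways. We build the images of skyscraper sheaves by pushing and pulling along these $\mathbb{P}^1$-bundles, adding one fundamental weight at a time. By Bott's theorem, each step replaces the endomorphism complex $C$ by an extension of $C$ and $C[-1]$ (Proposition \ref{key}). This is exactly the bound required by the Bondal--Orlov criterion. The kernels are then mutations of the obvious tensor bundles. We pass to the semistable locus by the weight estimate of \cite[\S5]{Xu}, which handles differences of level up to $\h$, and by Serre duality, which handles the rest.

Several of our tools have a history. The use of $\mathbb{P}^1$-bundles goes back to Demazure's proof of Bott's theorem \cite{De}. The affine reflection was applied to Euler characteristics on moduli of bundles by Bertram--Szenes \cite{BS} and Teleman--Woodward \cite{TW}. Demazure functors were applied to Weyl modules by Kato \cite{Ka}, and their adjointness was used to compute Ext groups by Feigin--Kato--Makedonskyi \cite{FKM}. Weyl modules for weights differing by a fundamental weight are compared over the Iwahori algebra in \cite{FM}, and arguments with extremal weights are familiar from \cite{vdK}. The tensor bundles on symmetric powers come from \cite{LN,TT,LM}. What we add is the recursion \eqref{rec}, and the observation that it can be analyzed without knowing which modules it produces.

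\section{Twisted bundles and their cohomology}

All functors are derived. Results quoted over $\mathbb{C}$ hold over $\Bbbk$ by the Lefschetz principle. An object is \emph{built from} a list of objects, its \emph{pieces}, if it is a finite iterated extension of them in some order.

Let $r$ be the rank of $G$, $W$ the Weyl group, and $V_\lambda$ the irreducible representation of highest weight $\lambda$. Put $\lambda^*=-w_0\lambda$ and $|\lambda|=\sum\lambda_i=\dim\sym^\lambda X$. The convex hull of $W\lambda$ is
\[
\Pi_\lambda=\{\nu:\ w\nu\le\lambda\text{ for all }w\in W\}.
\]
Every dominant weight is $\ge0$ and has finitely many dominant weights below it.

Represent $\xi$ by a zero or minuscule coweight $\varpi$, and choose a point $\infty\in X$. Let $\mathcal{G}$ be the twist of $G$ by the bundle $\co(\varpi\cdot\infty)$ for the adjoint torus. Then $\bun=\bun_G^\xi$ is the stack of $\mathcal{G}$-torsors. For $G=\slr$ it is the stack of vector bundles with a fixed determinant. The group scheme $\mathcal{G}$ is locally constant on $X$ and acts on $\bigoplus_\nu V_\lambda(\nu)\otimes\co(\langle\nu-\lambda,\varpi\rangle\infty)$. This gives a vector bundle $E_\lambda$ on $X\times\bun$. Its restriction $E_{\lambda,x}$ to $\{x\}\times\bun$ is associated with $V_\lambda$.

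We use the following standard facts.

\smallskip\noindent\textbf{(F1)} The stack $\bun$ is smooth, $\mathrm{Pic}(\bun)=\mathbb{Z}\cdl$, and $\omega_{\bun}\simeq\cdl^{-2\h}$ \cite{LS,BLS}.

\smallskip\noindent\textbf{(F2)} $\RG(\bun,\co)=\Bbbk$. For $\xi=0$ see \cite{Te1}. The general case follows because $\mathcal{G}$ and $G$ share an Iwahori subgroup at $\infty$, so that $\bun_G^\xi$ and $\bun_G$ have a common $G/B$-bundle. In the setting of Theorem \ref{fano} one can instead combine Lemma \ref{window}(b) with Kodaira vanishing.

\smallskip\noindent\textbf{(F3)} Consider $\bun$ with the Harder--Narasimhan stratification, or a quotient of a smooth projective-over-affine variety by a reductive group with a Kempf--Ness stratification. Each unstable stratum retracts to its center $\mathcal{Z}$, whose points $y$ carry a nontrivial homomorphism $\sigma:\gm\to\Aut(y)$. Let $-\eta$ be the $\sigma$-weight of the determinant of the negative part of the tangent complex at $y$. The cohomology of a perfect complex $F$ with supports in the stratum has a filtration with associated graded
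\[
\bigoplus_{j\ge0}\RG(\mathcal{Z},F\otimes N_j),\qquad N_j\text{ perfect of weight }-\eta-j ,
\]
to which only weight $0$ contributes. In particular it vanishes if the weights of $F$ on $\mathcal{Z}$ are less than $\eta$. The same holds relative to a base. See \cite{Te2}, \cite[\S1]{TW} and \cite{HL1,HL2}. For $\bun$, the centers are stacks of semistable bundles for Levi subgroups. These and $\bun^{ss}$ have projective good moduli spaces \cite{Ra}.

\smallskip
Below, $U$ denotes a finite open union of Harder--Narasimhan strata. The codimension of the strata tends to infinity. So if $F$ has finite Tor-amplitude, uniformly on $\bun$, then
\begin{equation}\label{depth}
H^q(\bun,F)=H^q(U,F)
\end{equation}
once $U$ is large in terms of $q$ and the amplitude.

A homomorphism $\sigma:\gm\to\Aut(P)$ acts on the fibers of a bundle $P$ through a conjugacy class of cocharacters of $G$. Let $\sigma^+$ be the dominant one. Let $S$ be a smooth projective variety and $\kappa$ a dominant weight. A \emph{kernel on $S$ of size $\le\kappa$} is an object $K\in\D(S\times\bun)$ of finite Tor-amplitude such that, for all $s$, $P$ and $\sigma$, the weights of $\sigma$ on $K_{(s,P)}$ are at most $\langle\kappa,\sigma^+\rangle$. For example, $E_\lambda$ has size $\le\lambda$. The bound is preserved by cones and by direct images along $S$. It is additive under tensor products, and duality replaces $\kappa$ by $\kappa^*$.

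\begin{lem}\label{window}
Let $K$ be a kernel on $S$ of size $\le\kappa$.
\begin{enumerate}
\item[(a)] The direct image of $K$ lies in $\D(S)$, and can be computed on $S\times U$ for any large $U$.
\item[(b)] Let $S$ be a point. Suppose that $\kappa\le2(g-1)\rho$ and $k>-\h$, or that $\kappa\ll2(g-1)\rho$ and $k\ge-\h$. Then $\RG(\bun,\cdl^k\otimes K)=\RG(\bun^{ss},\cdl^k\otimes K)$.
\end{enumerate}
\end{lem}

\begin{proof}
The unstable strata are labelled by their slopes $\gamma$. These are nonzero dominant rational coweights with bounded denominators, and we rescale $\sigma$ so that $\sigma^+=\gamma$. Put $b(\gamma)=\sum_{\alpha>0}\alpha(\gamma)^2$. The tangent complex at $P$ is $\RG(X,\mathrm{ad}\,P)[1]$. By Riemann--Roch, $\eta=b(\gamma)+(g-1)\langle2\rho,\gamma\rangle$ and $\omega_\bun$ has weight $2b(\gamma)$. Hence $\cdl$ has weight $-b(\gamma)/\h$. By (F3), the stratum contributes nothing to the cohomology of $\cdl^k\otimes K$ if
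\[
(1+k/\h)\,b(\gamma)+\langle2(g-1)\rho-\kappa,\gamma\rangle>0 .
\]
In (b) this holds for all $\gamma$. For $k=0$ it holds for all but finitely many $\gamma$, and each remaining stratum has a coherent contribution by (F3).
\end{proof}

By (a), the usual calculus of Fourier--Mukai functors applies to kernels. The functor $\Phi_K(A)=\pr_{\bun*}(K\otimes A)$ maps $\D(S)$ to the category of kernels on a point. There it has the left adjoint
\[
\Phi_K^L(F)=\bigl(\pr_{S*}(K\otimes F^\vee)\bigr)^\vee .
\]
If $K'$ is a kernel on $S'$, the same formula gives an object of $\D(S'\times S)$ representing $\Phi_K^L\Phi_{K'}$. In particular, semiorthogonality of the images of two such functors can be tested on skyscraper sheaves.

\section{Demazure functors for $\bun_G^\xi$}

Fix $x\in X$, and let $p:Y\to\bun$ be the $G/B$-bundle of flags at $x$. Each weight $\nu$ gives a line bundle $\co(\nu)$ on $Y$. The bundle $p^*E_{\mu,x}$ is built from the $\co(\nu)$, where $\nu$ runs over the weights of $V_\mu$. Bott's theorem says that $p_*\co(\nu)=0$ if $\nu+\rho$ is singular, and otherwise
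\begin{equation}\label{bott}
p_*\co(\nu)=E_{\kappa,x}[-\ell(w)],\qquad\kappa=w(\nu+\rho)-\rho\ \text{ dominant}.
\end{equation}

Let $\alpha_0$ be the negative of the highest root, and $s_0\in W$ its reflection. We have $\sum_{i=0}^ra_i\alpha_i^\vee=0$ with $a_0=1$ and all $a_i>0$. A point of $Y$ is a bundle with Iwahori structure at $x$. Enlarging the Iwahori subgroup to a minimal parahoric gives $\mathbb{P}^1$-bundles
\[
\pi_i:Y\to Y_i\qquad(0\le i\le r);
\]
see \cite[\S3 and Appendix]{TW}. The line bundle $\co(\nu)$ has degree $\langle\nu,\alpha_i^\vee\rangle$ on the fibers of $\pi_i$, and the relative tangent bundle is $\co(\alpha_i)$. For $\slr$, a point of $Y$ is a chain of vector bundles $\cdots\subset F_0\subset F_1\subset\cdots$ with quotients of length one and $F_{t+n}=F_t(x)$, and each $\pi_i$ forgets one residue class of terms.

For $i\ne0$ the map $p$ factors through $\pi_i$. On the fibers of $\pi_0$, the bundle $\omega_Y=\cdl^{-2\h}\otimes\co(-2\rho)$ has degree $-2$. Since $\langle\rho,\alpha_0^\vee\rangle=1-\h$, it follows that $\cdl$ has degree $1$ there.

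We say that a bounded quasi-coherent complex $A$ on $\bun$ is \emph{away from $x$} if $p^*A$ is a pullback from $Y_0$. As $\pi_0^*$ is fully faithful, such complexes are closed under cones. The universal bundle over $X\setminus\{x\}$ descends to $Y_0$, so tensor products of the $E_{\mu,y}$ with $y\neq x$ are away from $x$.

The \emph{Demazure functors} are $\dem_i=\pi_i^*\pi_{i*}$. We need two properties of them. First, if $A$ is away from $x$, then
\begin{equation}\label{adj}
\RG(Y,\dem_iF\otimes F'\otimes p^*A)=\RG(Y,F\otimes\dem_iF'\otimes p^*A).
\end{equation}
Indeed, if $p^*A=\pi_i^*A_i$, both sides equal $\RG(Y_i,\pi_{i*}F\otimes\pi_{i*}F'\otimes A_i)$. Second, if a line bundle $N$ has degree $m$ on the fibers of $\pi_i$, then $\dem_iN$ is built from
\begin{equation}\label{string}
\begin{cases}
N(-t\alpha_i),\quad 0\le t\le m,&\text{if }m\ge0,\\
N(t\alpha_i)[-1],\quad 0<t<-m,&\text{if }m<0.
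\end{cases}
\end{equation}
For $m\ge0$ this is the filtration of sections on a fiber by their order of vanishing at a point. The case $m<0$ follows by relative duality.

The first consequence is a known vanishing theorem, usually deduced from the Borel--Weil--Bott theorem for Kac--Moody groups (cf.\ \cite[\S1]{TW}).

\begin{lem}\label{neg}
If $k<0$ and $A$ is away from $x$, then $\RG(\bun,\cdl^k\otimes A)=0$.
\end{lem}

\begin{proof}
We show by induction on $q$ that $H^q(Y,\cdl^k(\nu)\otimes p^*A)=0$ for all $\nu$. This holds for very negative $q$, since $A$ is bounded. The degrees $m_i$ of $\cdl^k(\nu)$ on the fibers of the $\pi_i$ satisfy $\sum a_im_i=k$, so some $m_i$ is negative. By \eqref{adj} with $F'=\co$, we may replace $\cdl^k(\nu)$ by $\dem_i(\cdl^k(\nu))$. By \eqref{string}, the latter is built from objects $\cdl^k(\nu')[-1]$.
\end{proof}

We now turn to level $0$. Suppose that $F$ is built from shifts of line bundles $\co(\nu)$ with $\nu\in\Pi_\mu$. Then we have the following rule.

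\smallskip\noindent$(\ast)$ \emph{The object $\dem_iF$ is of the same kind. If $\nu$ is a vertex of $\Pi_\mu$ with $\langle\nu,\alpha_i^\vee\rangle\ge0$, then at each of $\nu$ and $s_i\nu$ it has as many pieces as $F$ has at $\nu$, with the same shifts.}

\smallskip\noindent Indeed, by \eqref{string} a piece at $\nu$ produces pieces on the segment $[\nu,s_i\nu]\subset\Pi_\mu$. The endpoints occur, once each, exactly when $\langle\nu,\alpha_i^\vee\rangle\ge0$. Only the endpoints can be vertices, and only if $\nu$ is one.

To move between vertices we use a well-known observation (cf.\ \cite{AK}).

\begin{lem}\label{path}
Any point of a $W$-orbit of weights can be reached from any other by steps $\nu\mapsto s_i\nu$ with $0\le i\le r$ and $\langle\nu,\alpha_i^\vee\rangle>0$.
\end{lem}

\begin{proof}
Let $R$ be the set of points reachable from a given one. In the sum $c_i=\sum_{\nu\in R}\langle\nu,\alpha_i^\vee\rangle$, each positive term cancels against the term of $s_i\nu$. So $c_i\le0$, with equality only if $s_iR=R$. Since $\sum a_ic_i=0$, equality holds for all $i$.
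\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
For every dominant $\lambda$ there is an object $M_\lambda=M_{\lambda,x}$ of $\D(\bun)$ with the following properties, in which $A$ is any complex away from $x$.
\begin{enumerate}
\item[(a)] $M_\lambda$ is built from one copy of $E_{\lambda,x}^\vee$ and shifts of $E_{\mu,x}^\vee$ with $\mu<\lambda$.
\item[(b)] $\RG(\bun,E_{\mu,x}\otimes M_\lambda\otimes A)=0$ unless $\mu\ge\lambda$.
\item[(c)] $\RG(\bun,E_{\lambda,x}\otimes M_\lambda\otimes A)$ is built from $\binom{|\lambda|}{q}$ copies of $\RG(\bun,A)[-q]$ for each $0\le q\le|\lambda|$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M_0=\co$. Let $\lambda=\lambda'+\omega_j$ with $\lambda'$ dominant, and suppose that $M_{\lambda'}$ has been constructed. By Lemma \ref{path} there is a sequence of steps $s_{i_1},\dots,s_{i_m}$ leading from $-\lambda$ to $\lambda^*$. Define
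\begin{equation}\label{rec}
M_\lambda=p_*\,\dem_{i_m}\cdots\dem_{i_1}\bigl(p^*M_{\lambda'}\otimes\co(-\omega_j)\bigr).
\end{equation}

The pieces of $p^*M_{\lambda'}\otimes\co(-\omega_j)$ lie in $-\Pi_{\lambda'}-\omega_j\subset\Pi_{\lambda^*}$. At the vertex $-\lambda$ there is exactly one, and it is unshifted. By $(\ast)$, after the Demazure functors are applied the same is true at the vertex $\lambda^*$. By \eqref{bott}, $p_*$ sends a piece at $\nu\in\Pi_{\lambda^*}$ to zero or to a shift of $E_{\kappa,x}$, where $\kappa=w\nu+(w\rho-\rho)\le\lambda^*$. Equality holds only for $w=1$ and $\nu=\lambda^*$. This proves (a).

Put $F=\dem_{i_1}\cdots\dem_{i_m}p^*E_{\mu,x}$. By the projection formula and \eqref{adj},
\[
\RG(\bun,E_{\mu,x}\otimes M_\lambda\otimes A)=\RG\bigl(\bun,\,p_*(F(-\omega_j))\otimes M_{\lambda'}\otimes A\bigr).
\]
The pieces of $p^*E_{\mu,x}$ lie in $\Pi_\mu$, with exactly one, unshifted, at every vertex. By $(\ast)$ the same holds for $F$. By \eqref{bott}, a piece of $F$ at $\nu$ contributes either zero or a shift of $\RG(E_{\kappa,x}\otimes M_{\lambda'}\otimes A)$, where
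\begin{equation}\label{ineq}
\kappa=w\nu+w(\rho-\omega_j)-\rho\ \le\ \mu+(\rho-\omega_j)-\rho=\mu-\omega_j .
\end{equation}
Here we used that $\rho-\omega_j$ is dominant. By induction the contribution vanishes unless $\kappa\ge\lambda'$, and then $\mu\ge\lambda$. This proves (b).

If $\mu=\lambda$, a nonzero contribution forces equality in \eqref{ineq}. Then $w\nu=\lambda$ and $w$ fixes $\rho-\omega_j$, so $w\in\{1,s_j\}$. Thus only the two pieces at the vertices $\lambda$ and $s_j\lambda$ contribute. They give $C$ and $C[-1]$, where $C=\RG(E_{\lambda',x}\otimes M_{\lambda'}\otimes A)$. This proves (c).
\end{proof}

\section{Semiorthogonal decomposition of the moduli stack}

A point of $\sym^\lambda X$ is a divisor $D=\sum_x\lambda_x\,x$ with dominant coefficients whose sum $\lambda(D)$ equals $\lambda$. Put
\[
E_D=\bigotimes_xE_{\lambda_x,x},\qquad\Delta_D=\bigotimes_xM_{\lambda_x,x}^\vee .
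\]
The objects $\Delta_D$ take the place of the local Weyl modules in \cite{Xu}.

\begin{cor}\label{points}
\begin{enumerate}
\item[(a)] $\Delta_D$ is built from one copy of $E_D$ and shifts of $E_{D'}$ with $\lambda(D')<\lambda(D)$.
\item[(b)] $\RHom(\Delta_D,\Delta_{D'})=0$ unless $D=D'$ or $\lambda(D)<\lambda(D')$.
\item[(c)] $\Ext^q(\Delta_D,\Delta_D)$ vanishes unless $0\le q\le|\lambda(D)|$, and equals $\Bbbk$ for $q=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Proposition \ref{key}(a). We compute $\RHom(\Delta_D,E_{D'})$ by applying Proposition \ref{key} at one point $x$ at a time, with $A$ the product of the factors at the other points. It vanishes unless $\lambda_x\le\lambda'_x$ for all $x$. Together with (a), this gives (b), and also $\RHom(\Delta_D,\Delta_D)\simeq\RHom(\Delta_D,E_D)$. By Proposition \ref{key}(c) and (F2), the latter is built from $\binom{|\lambda(D)|}{q}$ copies of $\Bbbk[-q]$ for each $q$.

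It remains to see that $\Delta_D\ne0$. The maximal torus acts on the trivial $\mathcal{G}$-torsor, and by (a) the weight $\lambda(D)$ occurs exactly once in the fiber of $\Delta_D$ there.
\end{proof}

We shall apply the criterion of Bondal and Orlov \cite{BO}. Since our target is a stack, we recall the proof, following Bridgeland \cite[\S5]{Br}.

\begin{lem}\label{bo}
Let $K$ be a kernel on $S$, with $\dim S=d$. Suppose that $\Hom(K_s,K_s)=\Bbbk$ for all $s$, and that $\Ext^q(K_s,K_{s'})=0$ unless $s=s'$ and $0\le q\le d$. Then $\Phi_K$ is fully faithful.
\end{lem}

\begin{proof}
The functor $Q=\Phi_K^L\Phi_K$ is given by an object of $\D(S\times S)$, and $\RHom(Q\co_s,\co_{s'})=\RHom(K_s,K_{s'})$. So $Q\co_s$ is supported at $s$. If its extreme cohomology sheaves lie in degrees $a\le b$, then $\Ext^q(Q\co_s,\co_s)\ne0$ for $q=-b$ and $q=d-a$. Hence $a=b=0$, and the $Q\co_s$ form a flat family of sheaves of some length $m>0$.

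The counit $Q\co_s\to\co_s$ is nonzero, hence onto. If $N$ is its kernel, the long exact sequence identifies $\Hom(N,\co_s)$ with the kernel of
\[
\Phi_K:T_sS=\Ext^1(\co_s,\co_s)\longrightarrow\Ext^1(K_s,K_s).
\]
If $v$ lies in this kernel, the family $Q\co_s$ is trivial to first order along $v$. A function $f$ defined near $s$ acts on $Q\co_{s'}$ with trace $mf(s')$. So $m\,v(f)=0$ for all $f$, and $v=0$. Thus $N=0$. The counit is therefore an isomorphism on all skyscraper sheaves, and hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stack}, except for (2)]
Let $\pi:\prod X^{\lambda_i}\to\sym^\lambda X$ be the quotient by $\mathfrak{S}=\prod\mathfrak{S}_{\lambda_i}$. It is finite and flat, so
\[
B_\lambda=\Bigl(\pi_*\bigl(E_{\omega_1}^{\boxtimes\lambda_1}\boxtimes\cdots\boxtimes E_{\omega_r}^{\boxtimes\lambda_r}\bigr)\Bigr)^{\mathfrak{S}}
\]
is a vector bundle on $\sym^\lambda X\times\bun$. The local ring of $\pi^{-1}(D)$ at a point is the regular representation of the stabilizer of that point. Filtering it by powers of the maximal ideal, we get a filtration of $(B_\lambda)_D$ with associated graded $\bigotimes_{x,i}E_{\omega_i,x}^{\otimes\lambda_{x,i}}$. Hence $(B_\lambda)_D$ is built from one copy of $E_D$ and bundles $E_{D'}$ with $\lambda(D')<\lambda$. In particular $B_\lambda$ has size $\le\lambda$.

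We construct, by induction on $\lambda$, a kernel $K_\lambda$ on $\sym^\lambda X$ of size $\le\lambda$ with
\[
(K_\lambda)_D\simeq\Delta_D\quad\text{for all }D.
\]
For such kernels, $\Phi_\lambda=\Phi_{K_\lambda}$ is fully faithful by Corollary \ref{points} and Lemma \ref{bo}. Corollary \ref{points}(b) also gives assertion (1) for $k=l$.

List the dominant weights $\mu<\lambda$ as $\mu_1,\dots,\mu_m$, in an order refining $\le$. Let $\cc=\langle\ca_{\mu_1},\dots,\ca_{\mu_m}\rangle$. By Corollary \ref{points}(a) and induction on $\lambda(D')$, this category contains every $E_{D'}$ with $\lambda(D')<\lambda$. Starting from $K=B_\lambda$, replace $K$ by the fiber of the unit $K\to\Phi_{\mu_t}\Phi_{\mu_t}^LK$, formed relative to $\sym^\lambda X$, for $t=1,\dots,m$ in turn. Call the result $K_\lambda$.

It has size $\le\lambda$. It has central character $\lambda|_Z$, because $\Phi_\mu^L$ kills objects whose central character differs from $\mu|_Z$. Its fiber at $D$ is the projection of $(B_\lambda)_D$ to ${}^\perp\cc$. Both $(B_\lambda)_D$ and $\Delta_D$ are built from one copy of $E_D$ and objects of $\cc$, so they have isomorphic projections. Finally $\Delta_D\in{}^\perp\cc$ by Corollary \ref{points}(b). Hence $(K_\lambda)_D\simeq\Delta_D$.

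It remains to prove (1) for $k>l$. By construction, $\ca_\lambda$ lies in the triangulated category generated by the images of the $\Phi_{B_\mu}$. So by duality on $\sym^\lambda X$ it suffices to show that
\[
\RG\bigl(S\times\bun,\ \cdl^{l-k}\otimes(B_\lambda^\vee\boxtimes B_\mu)\otimes C\bigr)=0
\]
for $S=\sym^\lambda X\times\sym^\mu X$ and $C\in\D(S)$. Using a finite \v{C}ech complex, we may replace $S$ by an affine open subset on which all divisors avoid some point $x$. The direct image of $(B_\lambda^\vee\boxtimes B_\mu)\otimes C$ to $\bun$ is then away from $x$, and Lemma \ref{neg} applies.
\end{proof}

The rest of this section concerns completeness and is not needed later. Fix $x$. A \emph{tautological bundle of level $k$} is a bundle $\cdl^k\otimes V$, where $V$ is built from bundles $E_{\mu,x}$. It lies in the category generated by the blocks of level $k$.

\begin{lem}\label{gen}
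Every coherent sheaf on $U$ is a quotient of a finite sum of tautological bundles, whose levels can be taken below any given bound.
\end{lem}

\begin{proof}
Let $E$ be a sum of bundles $E_\lambda$ coming from a faithful representation. For large $m$, $H_m=\RG(X,E(mx))$ is a vector bundle on $U$. For $m'$ much larger than $m$, the space of frames of $H_m$ and $H_{m'}$ over $U$ is quasi-affine. For the general linear group this is Grothendieck's embedding of the Quot scheme in a Grassmannian. The general case follows because the map from $\bun$ to the stack of vector bundles is affine, $G$ being reductive. So every coherent sheaf on $U$ is a quotient of a sum of tensor products of $H_m$, $H_{m'}$ and their duals.

Let $H=H_m$ have rank $N$. For large $l$ it is a subbundle of $V=\Gamma(E(mx)|_{lx})$, which is tautological of level $0$. Also $\det H=\cdl^{-a}$, where $a>0$ is the Dynkin index. So there are surjections
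\[
V^\vee\to H^\vee,\qquad\cdl^{-a}\otimes\Lambda^{N-1}V^\vee\to H,\qquad\cdl^{-a}\otimes\Lambda^{N}V^\vee\to\co .
\]
The first two, and their analogues for $m'$, give the required quotients. The third lowers the level.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stack}(2)]
Let $F\ne0$ have finite Tor-amplitude, and let $\mathcal{H}^q(F)$ be its lowest cohomology sheaf. By \eqref{depth} we can choose $U$, meeting the support of this sheaf, such that
\[
\Ext^q_\bun(V,F)=\Ext^q_U(V,F)=\Hom_U(V,\mathcal{H}^q(F))
\]
for all vector bundles $V$ at once. By Lemma \ref{gen} this is nonzero for some tautological $V$. For the left orthogonal, apply the same argument to $F^\vee$.
\end{proof}

\begin{rmk}\label{counter}
There is a nonzero coherent sheaf on $\bun$ which is right orthogonal to all blocks. To see this, choose a split generator of each block, and list these as $C_1,C_2,\dots$. We construct an exhaustion $U_1\subset U_2\subset\cdots$ and coherent sheaves $F_m$ on $U_m$, each extending the previous one. Start with $F_1=\co$, where the complement of $U_1$ has codimension at least $2$.

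Resolve $F_m$ by sums of tautological bundles whose levels are below those of $C_1,\dots,C_m$. A sufficiently long truncation $N$ of the resolution has $F_m$ as a direct summand in $\D(U_m)$. By Hartogs' theorem the differentials of $N$ extend to $\bun$, and there $\RHom(C_i,N)=0$ for $i\le m$. By \eqref{depth} we can choose $U_{m+1}$ with $\Ext^q_{U_{m+1}}(C_i,N)=0$ for $i,|q|\le m$. By Deligne's formula \cite[Appendix]{Ha}, the inclusion $F_m\to N|_{U_m}$ extends to a map $F_{m+1}\to N|_{U_{m+1}}$ for some coherent extension $F_{m+1}$ of $F_m$. It follows that the restriction maps
\[
\Ext^q_{U_{m+1}}(C_i,F_{m+1})\longrightarrow\Ext^q_{U_m}(C_i,F_m)\qquad(i,|q|\le m)
\]
vanish. The glued sheaf $F$ satisfies $\RHom(C_i,F)=\mathrm{R}\!\varprojlim_m\RHom_{U_m}(C_i,F_m)=0$ for all $i$.
\end{rmk}

\section{Passage to the semistable locus and coarse moduli}

From now on $g>1$. We need Serre duality on $\bun^{ss}$. In the setting of Theorem \ref{fano}, $\bun^{ss}$ is a $\mu_n$-gerbe over a smooth projective variety, and the next lemma is immediate from (F1). In general we reduce to an orbifold by the familiar device of adding a generic parabolic structure (cf.\ \cite{Te2,TW}).

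\begin{lem}\label{serre}
Let $F$ be a kernel on a point, of size $\le\kappa$ with $\kappa\ll2(g-1)\rho$. For every $k$, the complexes $\RG(\bun^{ss},\cdl^k\otimes F)$ and $\RG(\bun^{ss},\cdl^{-2\h-k}\otimes F^\vee)$ are dual up to shift.
\end{lem}

\begin{proof}
Let $M$ be the good moduli space of $\bun^{ss}$, and put $Y'=p^{-1}(\bun^{ss})$. Over an affine open subset of $M$, the stack $\bun^{ss}$ is the quotient of a smooth affine variety by a reductive group. So $Y'$ is there the quotient of a smooth projective-over-affine variety. Choose a regular dominant weight $\chi$ with $\langle\chi,w\omega_i^\vee\rangle\ne0$ for all $w\in W$ and all fundamental coweights $\omega_i^\vee$. Let $Y^\circ\subset Y'$ be the locus which is semistable for $\co(\chi)$ relative to $M$. Its good moduli space is projective over $M$.

No point of $Y^\circ$ has $\gm$ in its automorphism group. Otherwise the bundle reduces to the proper Levi subgroup centralizing this $\gm$, and the connected center of the Levi subgroup fixes the flag. This center contains a multiple of some $w\omega_i^\vee$. So it acts nontrivially on $\co(\chi)$, contradicting semistability. Hence $Y^\circ$ is a smooth proper Deligne--Mumford stack, and Serre duality holds on it.

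Consider a point of the center of a Kempf--Ness stratum of $Y'\setminus Y^\circ$, with underlying bundle $P$. As $\mathrm{ad}\,P$ is semistable of degree $0$, its $\sigma$-eigenbundles have degree $0$. So $\cdl$ has weight $0$, and
\[
\eta=(g-1)\langle2\rho,\sigma^+\rangle+a,
\]
where $-a\le0$ is the sum of the negative weights on the relative tangent space of $p$. The relative canonical bundle $\omega_p$ has weight at most $a$. The weights of $F$ and $F^\vee$ are less than $(g-1)\langle2\rho,\sigma^+\rangle$. By (F3), applied locally on $M$, each of
\[
p^*(\cdl^k\otimes F)\qquad\text{and}\qquad p^*(\cdl^{-2\h-k}\otimes F^\vee)\otimes\omega_p
\]
has the same cohomology on $Y^\circ$ as on $Y'$. On $Y^\circ$ these cohomologies are Serre dual. On $Y'$ they are, up to shift, the two complexes in the statement, because $p_*\co=\co$ and $p_*\omega_p=\co[-\dim G/B]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
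Let $(k,\lambda)$ and $(l,\mu)$ lie in the stated range, with $k\ge l$. Take $A\in\ca_\lambda$ and $A'\in\ca_\mu$, and put $F=A^\vee\otimes A'$. Then
\[
\RHom_{\bun^{ss}}(\cdl^k\otimes A,\cdl^l\otimes A')=\RG(\bun^{ss},\cdl^{l-k}\otimes F).
\]
The object $F$ has size $\le\lambda^*+\mu\le2(g-1)\rho$. If $k-l\ge\h$, then $k\ge\h$, and so $\lambda^*+\mu\ll2(g-1)\rho$.

If $k-l\le\h$, Lemma \ref{window}(b) shows that this complex can be computed on $\bun$. Full faithfulness, and semiorthogonality in this range, follow from Theorem \ref{stack}.

If $\h<k-l<2\h$, then by Lemma \ref{serre} the complex is dual, up to shift, to $\RG(\bun^{ss},\cdl^{k-l-2\h}\otimes F^\vee)$. The exponent lies strictly between $-\h$ and $0$. So this too can be computed on $\bun$, where it vanishes by Theorem \ref{stack}(1).

Since $\bun^{ss}$ is smooth and has a projective good moduli space, the restricted Fourier--Mukai functors have both adjoints. The blocks are therefore admissible, and with their complement they form a semiorthogonal decomposition. Finally, $\D(\bun^{ss})$ is the orthogonal sum of its parts indexed by the characters of $Z$, and each block lies in one part.
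\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Let $G=\slr$, so that $\h=n$. Put $d=\deg L$, and for the moment allow any $\delta=(n,d)$. Here $\cdl$ is the inverse determinant of cohomology, so $\zeta\in\mu_n$ acts on it by $\zeta^{-d}$. Thus the block $\cdl^k\otimes\ca_\lambda$ is invariant exactly when
\[
kd\equiv\textstyle\sum_ii\lambda_i\pmod n .
\]
This is solvable if and only if $\delta$ divides $\sum i\lambda_i$. The solutions with $0\le k<2n$ are then $k=k_\lambda+jn/\delta$, where $0\le k_\lambda<n/\delta$ and $0\le j<2\delta$. We have $k\ge n$ exactly when $j\ge\delta$. As $\theta$ pulls back to $\cdl^{n/\delta}$ \cite{DN}, the invariant blocks of Theorem \ref{ss} are
\[
\theta^j\otimes(\cdl^{k_\lambda}\otimes\ca_\lambda),\qquad0\le j<2\delta,
\]
with $\lambda\le(g-1)\rho$, and $\lambda\ll(g-1)\rho$ if $j\ge\delta$.

For $\delta=1$ the invariant part of $\D(\bun^{ss})$ is $\D(Bun_n^{L,ss})$. The left side of the $l$-th inequality in Theorem \ref{fano} is $n$ times the coefficient of $\alpha_l$ in $\lambda-(g-1)\rho$. So these are the required blocks.
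\end{proof}

\end{document}
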